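\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\hp}{\mathsf{hp}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tij}{\theta_i\#\theta_j}

\title[Ribbon determinants for Grothendieck polynomials]{Ribbon decomposition determinants for Grothendieck polynomials and their contour factor}
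\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ribbon decomposition determinants of Adilzhan and Yeliussizov contain a factor that is absent for Schur functions. We extend their formula to arbitrary pairs of signatures and arbitrary monotone flags. We then remove the factor for canonical refined stable Grothendieck polynomials of all shapes avoiding $332/1$, straight shapes included. The resulting Hamel--Goulden determinants have Grothendieck polynomials of ribbons as entries. No larger class of shapes closed under deleting and repeating rows and columns has factor-free formulas, and in general the exponent of the factor cannot be lowered.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we extend the ribbon decomposition determinants of Adilzhan and Yeliussizov \cite{ay26}, and we study the factor by which they differ from the classical Hamel--Goulden formulas.

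\medskip

Hamel and Goulden \cite{hg} proved that $s_{\lambda/\mu}=\det[s_{\tij}]$ for every outer decomposition $(\theta_1,\ldots,\theta_k)$ of a skew diagram into ribbons. The Jacobi--Trudi, Giambelli and Lascoux--Pragacz \cite{lp} identities are special cases. Stable Grothendieck polynomials \cite{fk,buch} play the role of Schur functions in $K$-theory. We use the canonical refined version $G_{\lambda/\mu}(\bx;\bal,\bbe)$ of Hwang, Jang, Kim, Song and Song \cite{hwang1,hwang2}. It has a parameter $\alpha_j$ for each column and a parameter $\beta_i$ for each row, and it contains the versions of \cite{buch,yel,cp}. Ribbon determinants for the dual polynomials were found in \cite{ay25}. As far as we know, the only earlier Hamel--Goulden formulas for $G_{\lambda/\mu}$ are those of \cite{ay26}.

\subsection{The contour factor}
The main theorem of \cite{ay26} concerns the \emph{flagged Grothendieck enumerators} $\sG_{\lambda/\mu}$, a family which includes $G_{\lambda/\mu}$ and its dual. For signatures with $\mu\subseteq\lambda$ or $\lambda\subseteq\mu$, and for certain induced flags, it states that
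\begin{equation}\label{eq:AY}
\sG_{\lambda/\mu}=(-1)^{\hp_{\lambda/\mu}}\cdot\sG_{\varepsilon}^{\,1-k}\cdot
\det\left[(-1)^{\hp_{\tij}}\,\sG_{\tij}\right]_{1\le i,j\le k}.
\end{equation}
The notation is recalled in \S\,\ref{sec:shapes} and \S\,\ref{sec:enum}. We call $\sG_\varepsilon$ the \emph{contour factor}.

Put $H(z):=\prod_{t=1}^m(1-x_tz)^{-1}$. An \emph{elementary factor} is a Laurent monomial in the products $H(\alpha_j)$ and $H(\beta_i)$. Such factors are normalizations, and one already occurs in the Jacobi--Trudi formula for $G_{\lambda/\mu}$. The contour factor is itself a determinant, and it need not be elementary even for straight shapes. For $\lambda=(2,2,2)$, $\alpha_j=0$, $\beta_i=1$ and a decomposition into two ribbons, it equals $1-x_1-\cdots-x_m$ (Example~\ref{ex:222}). So it is natural to ask whether $G_{\lambda/\mu}$ always has a Hamel--Goulden formula without a contour factor.

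\subsection{Main results}
We first remove the hypotheses from \eqref{eq:AY}.

\begin{theorem}[Mixed shapes and free flags, cf.\ Theorem~\ref{thm:general}]\label{thm:A}
Formula \eqref{eq:AY} holds for every pair of signatures of the same length, comparable or not, for every outer decomposition, and for every monotone extension of the flags.
\end{theorem}

The freedom in the flags is what gives access to the contour factor. A skew diagram \emph{avoids $332/1$} if the diagram $(3,3,2)/(1)$ cannot be obtained from it by deleting rows and columns. Straight shapes, their rotations by $180^\circ$, and ribbons all avoid $332/1$. In \S\,\ref{sec:core} we explain how an ordering $\by$ of the parameters of $\lambda/\mu$ distributes them over the rows and columns of each ribbon $\tij$. We write $G^{\by}_{\tij}$ for the Grothendieck polynomial of this ribbon. As in the classical formula, it is $1$ for an empty ribbon and $0$ for an undefined one.

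\begin{theorem}[Formulas without the contour factor, cf.\ Theorem~\ref{thm:free}]\label{thm:B}
Let $(\theta_1,\ldots,\theta_k)$ be any outer decomposition of a skew diagram $\lambda/\mu$. There are an ordering $\by$ and an elementary factor $\Pi$ such that
\[
G_{\lambda/\mu}(\bx;\bal,\bbe)=\Pi\cdot\det\left[G^{\by}_{\tij}\right]_{1\le i,j\le k}
\]
in any number of variables, if and only if $\lambda/\mu$ avoids $332/1$. Both $\by$ and $\Pi$ are explicit.
\end{theorem}

For an arbitrary diagram, the \emph{core} is the set of central cells of the occurrences of $332/1$.

\begin{theorem}[Localization, cf.\ Theorem~\ref{thm:core}]\label{thm:C}
For every $G_{\lambda/\mu}$ the flags can be chosen so that the contour factor is, up to an elementary factor, a product of local factors, one for each connected component of the core. A local factor is elementary if the ribbons turn on at most one of the diagonals that meet its component.
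\end{theorem}

Finally, the answer to the question above is negative in general, however the entries are chosen. We allow arbitrary symmetric entries with elementary denominators. We ask only that entries indexed by nonempty ribbons vanish at $\bx=0$, and we call such a formula \emph{factor-free} (Definition~\ref{def:free}).

\begin{theorem}[Sharpness, cf.\ Theorem~\ref{thm:sharp} and Corollary~\ref{cor:class}]\label{thm:D}
\
\begin{enumerate}
\item Let $\mathcal C$ be a class of skew diagrams closed under deleting and repeating rows and columns. All outer decompositions of all members of $\mathcal C$ have factor-free formulas if and only if all members of $\mathcal C$ avoid $332/1$.
\item For every $k\ge2$ there is a decomposition of a skew diagram into $k$ ribbons for which no choice of entries lowers the power $k-1$ of the contour factor. This holds already for the ordinary stable Grothendieck polynomials.
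\end{enumerate}
\end{theorem}

Some individual shapes containing $332/1$ do have factor-free formulas. One is $332/1$ itself, by Theorem~\ref{thm:C}. We do not classify these shapes. The criterion for a single shape in Theorem~\ref{thm:B} concerns the entries $G^{\by}_{\tij}$, whereas Theorem~\ref{thm:D}(1) concerns arbitrary entries and classes of shapes.

\subsection{Key tools and their sources}
\begin{itemize}
\item {\bf Bazin's identity.} All enumerators in \eqref{eq:AY} are minors of one matrix, and \eqref{eq:AY} is then a case of Bazin's identity \cite{bazin}. This replaces the bijection with flows in \cite{ay26}. The use of Bazin's identity for ribbon determinants is due to Lascoux and Pragacz \cite{lp} and was developed by Kim and Yoo \cite{ky}; see also Okada \cite{okada}. Our treatment of signs follows Postnikov's rule for boundary measurements \cite{post}.

\item {\bf Changing the flags.} The same polynomial $G_{\lambda/\mu}$ arises from many different flags. For shapes avoiding $332/1$, one choice makes the matrix triangular. Up to an elementary factor, $G_{\lambda/\mu}$ then becomes one of Molev's dual Schur functions \cite{molev}. The lattice path that describes this choice is the spine path, which Alexandersson and Jal \cite{aj} used to compare rook matroids with lattice path matroids. The converse in Theorem~\ref{thm:B} reduces to their result.

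\item {\bf Singular points.} A $k\times k$ determinant vanishes to order at least $k$ on the common zeros of its entries, and this locus has codimension at most $k^2$. Obstructions of this type go back to von zur Gathen \cite{vzg}. We apply one to shapes whose Jacobi--Trudi matrix is generic or nearly so.
\end{itemize}

\subsection{Outline of the paper}
Shapes and decompositions are defined in \S\,\ref{sec:shapes}, enumerators in \S\,\ref{sec:enum}, and cores and spines in \S\,\ref{sec:core}. The full statements are in \S\,\ref{sec:det}. In \S\,\ref{sec:bazin} we derive a ribbon identity for the minors of an arbitrary matrix. The formulas are proved in \S\,\ref{sec:proof} and their sharpness in \S\,\ref{sec:sharp}. Giambelli-type cases are written out in \S\,\ref{sec:special}.

\section{Signatures, mixed shapes, and ribbon decompositions}\label{sec:shapes}

We use matrix coordinates. The lattice point $(i,j)$ is the lower right corner of the cell $(i,j)$, and both have \emph{content} $j-i$. A unit edge has \emph{position} $p$ if its ends have contents $p-1$ and $p$. Such an edge separates cells of contents $p-1$ and $p$.

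\begin{definition}[Boundary paths]
A \emph{signature} of length $n\ge0$ is a sequence of integers $\lambda_1\ge\cdots\ge\lambda_n$. It is determined by the set
\[
P(\lambda):=\{\lambda_i-i+1:1\le i\le n\},
\]
and every finite subset of $\ZZ$ arises in this way. The \emph{boundary path} of $\lambda$ is the infinite up-right lattice path whose point of content $c$ is
\[
\lambda[c]:=(r,r+c),\qquad r=|\{p\in P(\lambda):p>c\}|.
\]
Its edge of position $p$ is vertical exactly when $p\in P(\lambda)$.
\end{definition}

\begin{definition}[Shapes]
A \emph{shape} $\lambda/\mu$ is any ordered pair of signatures of the same length. A cell $(i,j)$ is \emph{positive} if $\mu_i<j\le\lambda_i$, and \emph{negative} if $\lambda_i<j\le\mu_i$. Both kinds may occur in one shape. We write $L:=P(\lambda)$ and $M:=P(\mu)$ throughout.
\end{definition}

\begin{definition}[Outer decompositions]
Let $K\subset\ZZ$ be finite. Join every cell of content $p-1$ to its upper neighbor if $p\in K$, and to its right neighbor otherwise. This divides the plane into infinite \emph{pipes}, which we orient by increasing content. The \emph{outer decomposition} of $\lambda/\mu$ given by $K$ consists of the following \emph{ribbons}.
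\begin{itemize}
\item A maximal run of positive cells along a pipe is a \emph{positive} ribbon. Its \emph{head} and \emph{tail} are the positions of the edges through which the pipe enters and leaves it, respectively.
\item A maximal run of negative cells is a \emph{negative} ribbon. Here the roles of head and tail are interchanged.
\item A common edge of the two boundary paths that is crossed by a pipe is a \emph{null} ribbon. Its head and tail both equal the position of the edge.
\end{itemize}
We call $c$ a \emph{hook content} if exactly one of $c,c+1$ lies in $K$, that is, if the pipes turn at content $c$. The number of negative cells of hook content is denoted by $\hp_{\lambda/\mu}$.
\end{definition}

The pipes are the translates of the cutting strip of \cite{cyy}. The pipe function of \cite{ay26} is $\pi(c)=(1_{c\in K},1_{c+1\in K})$. We impose no compatibility between $K$ and the shape.

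\begin{lemma}\label{lem:ends}
The heads of the ribbons are the elements of $(M\setminus K)\cup(K\setminus L)$, and the tails are the elements of $(L\setminus K)\cup(K\setminus M)$, each taken once. The ends in $M\setminus K$ and $K\setminus M$ lie on the path of $\mu$, and the others lie on the path of $\lambda$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of the cells on the upper left side of the path of $\lambda$, minus the same indicator for $\mu$. It is $1$ on positive cells, $-1$ on negative cells, and $0$ elsewhere.

A vertical edge of a boundary path is crossed by a pipe exactly when its position is not in $K$, and the pipe then leaves the upper left side. A horizontal edge is crossed exactly when its position is in $K$, and the pipe then enters that side. So along the pipes, $\chi$ gains $1$ at the edges listed as heads and loses $1$ at those listed as tails.

On a common edge a gain and a loss occur together, and $\chi=0$ on both sides. This is a null ribbon. Every other gain starts a positive ribbon or ends a negative one. Every other loss ends a positive ribbon or starts a negative one.
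\end{proof}

\begin{definition}[The operation $\#$ and the contour]
If $\theta_i$ has head $p$ and $\theta_j$ has tail $q$, then $\tij$ is the shape $\sigma/\rho$ with
\[
P(\sigma)=(K\setminus\{p\})\cup(\{q\}\setminus K),\qquad
P(\rho)=(K\setminus\{q\})\cup(\{p\}\setminus K).
\]
The \emph{contour} is the shape $\varepsilon=\kappa/\kappa$ with $P(\kappa)=K$.
\end{definition}

By Lemma~\ref{lem:ends}, $\tij$ is a single ribbon with head $p$ and tail $q$. It is positive with contents $p,\ldots,q-1$ if $p<q$, null if $p=q$, and negative with contents $q,\ldots,p-1$ if $p>q$. Null and negative ribbons are the empty and undefined ribbons of \cite{hg}. For comparable signatures, these definitions restate those of \cite[\S\,4]{ay26}.

\section{Flagged Grothendieck enumerators}\label{sec:enum}

We work with $\bx=(x_1,\ldots,x_m)$, where $m\ge1$ is arbitrary, and write $h_r=h_r(\bx)$.

\subsection{Flag functions and trio tableaux}
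\emph{Flag functions} are maps $a,b:\ZZ\to\ZZ\cup\{-\infty\}$ with $a$ weakly decreasing and $b$ weakly increasing. They give every shape $\lambda/\mu$ the row flags
\[
a_i:=a(\mu_i-i+1),\qquad b_i:=b(\lambda_i-i+1),
\]
which satisfy $a_i\le a_{i+1}$ and $b_i\ge b_{i+1}$. Conversely, row flags satisfying these inequalities extend to flag functions, usually in many ways. The induced flags of \cite[\S\,5]{ay26} come from the particular extension
\begin{equation}\label{eq:induced}
a(p)=a_{\max\{i\,:\,\mu_i-i+1\ge p\}},\qquad b(p)=b_{\min\{i\,:\,\lambda_i-i+1\le p\}},
\end{equation}
where the value is $-\infty$ if the set is empty.

\begin{definition}[Enumerators, after \cite{ay26}]
A \emph{trio tableau} of shape $\lambda/\mu$ consists of signatures $\nu\subseteq\mu$ and $\tau\supseteq\lambda$ with $\nu\subseteq\tau$, together with three tableaux. Below, $t$ denotes an entry and $c$ the content of its cell.
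\begin{enumerate}
\item The \emph{left} tableau is semistandard of shape $\mu/\nu$. Its entries in row $i$ are integers $t\le a_i$, of weight $v_{t,t+c}$.
\item The \emph{right} tableau has shape $\tau/\lambda$, with weakly decreasing rows and strictly decreasing columns. Its entries in row $i$ are integers $t\le b_i$, of weight $u_{t,t-c}$.\footnote{The definition in \cite{ay26} reads ``at least'' here. The lattice and the Jacobi--Trudi formulas of that paper use the upper bound, and we follow them.}
\item The \emph{central} tableau is semistandard of shape $\tau/\nu$. Its entries satisfy $1\le t\le m$ and have weight $x_t$.
\end{enumerate}
The power series $\sG_{\lambda/\mu}=\sG^{a,b}_{\lambda/\mu}(\bx;\mathbf U,\mathbf V)$ is the sum, over all trio tableaux, of the product of the weights of the entries.
\end{definition}

This makes sense for every shape. The series $\sG_\varepsilon$ has constant term $1$, so it is invertible.

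\subsection{Specialization to Grothendieck polynomials}
The \emph{$G$-specialization} is $u_{i,j}=\alpha_i-\beta_j$ and $v_{i,j}=\beta_i-\alpha_j$, where $\alpha_i=\beta_i=0$ for $i\le0$.

By a \emph{skew diagram} we mean a pair of partitions $\mu\subseteq\lambda$ with $n$ rows and $\lambda_1$ columns, from which empty rows and columns have been removed. For a skew diagram we put
\[
I:=\{1-n,\ldots,\lambda_1\},
\]
and we consider the decompositions given by sets $K\subseteq I$.

The only fact about $G_{\lambda/\mu}$ that we use is the following form of its skew Schur expansion \cite[Thm.~6.4]{hwang1}; see \cite[\S\,3.4]{ay26}. Under the $G$-specialization, with the row flags $a_i=i$ and $b_i=\lambda_i$,
\begin{equation}\label{eq:G}
G_{\lambda/\mu}(\bx;\bal,\bbe)=C\cdot\sG_{\lambda/\mu},\qquad C:=\prod_{i=1}^nH(\beta_i)^{-1}.
\end{equation}
For $\alpha_j=0$ and $\beta_i=1$ this is Buch's polynomial \cite{buch}.

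\section{Cores, spines, and induced parameters}\label{sec:core}

In this section $\lambda/\mu$ is a skew diagram.

\begin{definition}[Admissible pairs and spines]
A pair of partitions $(\gamma,\delta)$ with $\mu\subseteq\delta\subseteq\gamma\subseteq\lambda$ is \emph{admissible} if:
\begin{itemize}
\item the path of $\gamma$ contains the upper end of each maximal vertical segment of the path of $\lambda$;
\item the path of $\delta$ contains the lower end of each maximal vertical segment of the path of $\mu$.
\end{itemize}
The flag functions of the pair are
\begin{equation}\label{eq:flags}
a(p):=\text{the row of }\delta[p-1],\qquad b(p):=\text{the column of }\gamma[p].
\end{equation}
A \emph{spine} is a partition $\gamma$ such that $(\gamma,\gamma)$ is admissible.
\end{definition}

The pair $(\lambda,\mu)$ is admissible and gives the row flags of \eqref{eq:G}. A straight shape $\lambda$ is its own spine.

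\begin{lemma}\label{lem:core}
There is an admissible pair such that $\gamma/\delta$ is the core of $\lambda/\mu$. In particular, every diagram avoiding $332/1$ has a spine.
\end{lemma}

\begin{proof}
Let $\lambda_r^-$ be the largest part of $\lambda$ smaller than $\lambda_r$, or $0$ if there is none. Let $\mu_r^+$ be the smallest part of $\mu$ larger than $\mu_r$, or $\infty$ if there is none. Both sequences weakly decrease in $r$. Hence
\[
\gamma_r:=\max(\mu_r,\lambda_r^-),\qquad\delta_r:=\min(\gamma_r,\mu_r^+)
\]
define partitions with $\mu\subseteq\delta\subseteq\gamma\subseteq\lambda$.

The path of $\gamma$ contains $(i,j)$ exactly when $\gamma_{i+1}\le j\le\gamma_i$, where $\gamma_0=\infty$ and $\gamma_{n+1}=-\infty$. If $\lambda_i>\lambda_{i+1}$, then $\gamma_{i+1}\le\lambda_{i+1}=\lambda_i^-\le\gamma_i$. If $\mu_i>\mu_{i+1}$, then $\delta_{i+1}\le\mu_{i+1}^+=\mu_i\le\delta_i$. The remaining ends $(0,\lambda_1)$ and $(n,\mu_n)$ clearly lie on the respective paths. So the pair is admissible.

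A cell $(r,s)$ lies in $\gamma/\delta$ exactly when $\mu_r^+<s\le\lambda_r^-$, that is, when
\[
\mu_r<\mu_j<s\le\lambda_i<\lambda_r\quad\text{for some }i,j.
\]
In that case the rows $j<r<i$ and the columns $\mu_j<s<\lambda_i+1$ form $332/1$. Conversely, an occurrence of $332/1$ in rows $j<r<i$ with center $(r,s)$ gives these inequalities.
\end{proof}

\begin{definition}[Orderings]
An \emph{ordering} is a rearrangement $\by=(y_p)_{p\in I}$ of the parameters $\alpha_1,\ldots,\alpha_{\lambda_1},\beta_1,\ldots,\beta_n$. A partition $\gamma\subseteq\lambda$ defines an ordering $\by^\gamma$ as follows. We put $y_p^\gamma=\beta_i$ if the edge of position $p$ of its path is vertical and lies in row $i$, and $y_p^\gamma=\alpha_j$ if this edge is horizontal and lies in column $j$.
\end{definition}

For an ordering $\by$ and $c,c+1\in I$ we write
\[
\eta_c:=\frac{H(y_{c+1})}{H(y_c)},\qquad
w_c(t):=x_t\,\frac{\prod_{s<t}(1-y_{c+1}x_s)}{\prod_{s\le t}(1-y_cx_s)}.
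\]
For a shape $\sigma/\rho$ with $P(\sigma),P(\rho)\subseteq I$ and no negative cells, put
\[
\sS^{\by}_{\sigma/\rho}:=\sum_T\ \prod_{\square\in\sigma/\rho}w_{c(\square)}(T(\square)).
\]
The sum is over semistandard tableaux with entries in $\{1,\ldots,m\}$, and $c(\square)$ is the content. If there is a negative cell, put $\sS^{\by}_{\sigma/\rho}:=0$. Up to an elementary factor and a reindexing of the parameters, these are Molev's skew dual Schur functions \cite{molev}. We do not use this identification.

\begin{definition}[Induced parameters]\label{def:induced}
Let $K^\lrcorner:=\{c:c\notin K,\ c+1\in K\}$, and let $\theta=\tij$ be positive. Give the parameter $y_{c+1}$ to the row of $\theta$ whose rightmost cell has content $c$. Give the parameter $y_c$ to the column whose lowest cell has content $c$. When $c\in K^\lrcorner$, interchange these two parameters.

We write $G^{\by}_\theta$ for the canonical refined stable Grothendieck polynomial of the diagram of $\theta$ with these row and column parameters. We put $G^{\by}_\theta:=1$ if $\theta$ is null, and $G^{\by}_\theta:=0$ if $\theta$ is negative.
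\end{definition}

\section{Ribbon decomposition determinants}\label{sec:det}

From now on $(\theta_1,\ldots,\theta_k)$, with $k\ge1$, is the outer decomposition of $\lambda/\mu$ given by $K$.

\subsection{The general formula}

\begin{theorem}\label{thm:general}
For every shape $\lambda/\mu$, every finite set $K\subset\ZZ$ and all flag functions $a,b$,
\[
\sG^{a,b}_{\lambda/\mu}=(-1)^{\hp_{\lambda/\mu}}\cdot\bigl(\sG^{a,b}_\varepsilon\bigr)^{1-k}\cdot
\det\left[(-1)^{\hp_{\tij}}\,\sG^{a,b}_{\tij}\right]_{1\le i,j\le k}.
\]
\end{theorem}

The main theorem of \cite{ay26} is the case of comparable signatures, a compatible set $K$, and the flag functions \eqref{eq:induced}.

\begin{example}
The shape $(2,0)/(1,1)$ has one positive cell and one negative cell. For $K=\{0\}$ the theorem gives
\[
\sG_{(2,0)/(1,1)}\,\sG_{(0)/(0)}=\sG_{(2,1)/(1,1)}\,\sG_{(-1)/(0)}+\sG_{(0,0)/(1,1)}\,\sG_{(2)/(0)}.
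\]
\end{example}

\subsection{Removing the contour factor}
In the rest of this section $\lambda/\mu$ is a skew diagram, $K\subseteq I$, and all enumerators are $G$-specialized.

\begin{theorem}\label{thm:free}
Suppose that $\lambda/\mu$ avoids $332/1$. Let $\gamma$ be a spine and let $\by=\by^\gamma$. Then
\begin{equation}\label{eq:free}
G_{\lambda/\mu}=\prod_{\square\in\lambda/\gamma}\eta_{c(\square)}\cdot\det\left[\sS^{\by}_{\tij}\right]
=\frac{\prod_{\square\in\lambda/\gamma}\eta_{c(\square)}}{\prod_{\square\in\lambda/\mu,\ c(\square)\in K^\lrcorner}\eta_{c(\square)}}\cdot\det\left[G^{\by}_{\tij}\right].
\end{equation}
Conversely, suppose that $\lambda/\mu$ contains $332/1$ and that $m\ge n+\lambda_1$. Then there is no ordering $\by$ and no set $K$ for which $G_{\lambda/\mu}$ is an elementary factor times one of these determinants.
\end{theorem}

For a rational function $f(z)$, expanded in decreasing powers of $z$, we write
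\[
\langle f\rangle:=[z^{-1}]\,H(z)f(z).
\]
Thus $\langle z^{-r-1}\rangle=h_r$ and $\langle1/(z-y)\rangle=H(y)$, and $\langle f\rangle=0$ for polynomials $f$.

\begin{theorem}\label{thm:core}
Let $(\gamma,\delta)$ be an admissible pair, for instance the one from Lemma~\ref{lem:core}, and use its flags \eqref{eq:flags}. Cut $I$ into intervals $B$ by separating $c$ from $c+1$ whenever $\gamma/\delta$ has no cell of content $c$. Then
\[
G_{\lambda/\mu}=C\cdot\prod_B\Delta_B^{1-k}\cdot\det\left[(-1)^{\hp_{\tij}}\,\sG_{\tij}\right],
\]
where
\[
\Delta_B:=\det\left[\left\langle\frac{\prod_{c\in B,\,c<p}(z-y_c^\delta)}{\prod_{c\in B,\,c\le q}(z-y_c^\gamma)}\right\rangle\right]_{q,p\in K\cap B}.
\]
If $K\cap B$ is an initial segment of $B$, then $\Delta_B=\prod_{p\in K\cap B}H(y_p^\gamma)$. If it is a final segment, then $\Delta_B=\prod_{p\in K\cap B}H(y_p^\delta)$.
\end{theorem}

The intervals $B$ with more than one element correspond to the edgewise connected components of $\gamma/\delta$. The contents of such a component form the set $B\setminus\{\max B\}$. The set $K\cap B$ is an initial or final segment exactly when at most one of these contents is a hook content. This gives Theorem~\ref{thm:C}.

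\subsection{Sharpness}
Over power series, the contour factor can be absorbed into the entries. The question is whether it can be avoided in a ring that contains $G_{\lambda/\mu}$ and has only elementary denominators.

\begin{definition}[Factor-free formulas]\label{def:free}
Let $\cR_m$ be the $\CC$-algebra generated by the parameters, the symmetric polynomials in $\bx$, and the elementary factors. A decomposition of $\lambda/\mu$ has a \emph{factor-free formula} if, for every $m$,
\[
G_{\lambda/\mu}=u\cdot\det[F_{ij}]_{1\le i,j\le k}
\]
for a unit $u\in\cR_m$ and elements $F_{ij}\in\cR_m$ that vanish at $\bx=0$ whenever $\tij$ is positive.
\end{definition}

Let $\overline{\cR}_m=\CC[\bx]^{S_m}[H(1)]$ be the image of $\cR_m$ under $\alpha_j=0$, $\beta_i=1$.

\begin{theorem}\label{thm:sharp}
Put $\alpha_j=0$ and $\beta_i=1$. Let $k\ge2$ and $n=k+1$, and let $\lambda/\mu$ be one of the following diagrams:
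\begin{enumerate}
\item[(a)] $\lambda_i=2k+n(n-i)$ and $\mu_i=n-i$ for $1\le i\le n$;
\item[(b)] $(10,10,5)/(3,0,0)$, with $k=2$.
\end{enumerate}
The set $K=\{\mu_1\}$ gives $k$ ribbons, all $\tij$ are positive, and the contour factor of \cite{ay26} is
\[
\sG_\varepsilon=\sum_{r=0}^{k-1}(-1)^r\binom{k-1}{r}h_r.
\]
Let $m\ge n+\lambda_1$. Suppose that $D\cdot G_{\lambda/\mu}=\det[F_{ij}]_{1\le i,j\le k}$, where $D,F_{ij}\in\overline{\cR}_m$, $D(0)\ne0$, and $F_{ij}(0)=0$ for all $i,j$. Then $D$ is not a unit. If $D$ is a unit times $\sG_\varepsilon^{\,e}$, then $e\ge k-1$.
\end{theorem}

In these examples the pipes turn only twice. So the condition of at most one turn in Theorem~\ref{thm:C} cannot be relaxed to two turns.

\begin{corollary}\label{cor:class}
The diagrams avoiding $332/1$ form the unique largest class of skew diagrams that is closed under deleting and repeating rows and columns and in which every outer decomposition has a factor-free formula.
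\end{corollary}

\section{Bazin's identity}\label{sec:bazin}

Let $(\xi_s)$ be a family of column vectors of length $N$ over a commutative ring, indexed by a totally ordered set. For a set $J$ of $N$ indices, let $[J]$ be the determinant of the vectors $\xi_s$, $s\in J$, in increasing order. Put $\epsilon(s,t)=1$ if $s<t$, and $\epsilon(s,t)=-1$ if $s>t$. Two disjoint pairs of indices \emph{cross} if exactly one element of the second pair lies between the elements of the first.

\begin{lemma}\label{lem:bazin}
Let $s_1,\ldots,s_k\notin J_0$ and $t_1,\ldots,t_k\in J_0$ be distinct, and suppose that no two of the pairs $\{s_i,t_i\}$ cross. Let $J$ be obtained from $J_0$ by removing all $t_i$ and adding all $s_i$. Let $J_{ij}=(J_0\setminus\{t_j\})\cup\{s_i\}$. Then
\[
[J_0]^{k-1}\,[J]\prod_{i=1}^k\epsilon(s_i,t_i)=\det\bigl[\epsilon(s_i,t_j)\,[J_{ij}]\bigr]_{1\le i,j\le k}.
\]
\end{lemma}

\begin{proof}
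In the determinant $[J_0]$, put $\xi_{s_i}$ in the place of $\xi_{t_j}$ and call the result $d_{ij}$. Let $d$ be the result of putting $\xi_{s_i}$ in the place of $\xi_{t_i}$ for all $i$. Bazin's identity \cite{bazin} states that $[J_0]^{k-1}d=\det[d_{ij}]$. Indeed, it suffices to check this for generic vectors, and then we may assume that the vectors of $J_0$ form the standard basis. In that case $d_{ij}$ is the $t_j$-coordinate of $\xi_{s_i}$, and the identity is clear.

Let $n(s,t)$ be the number of elements of $J_0$ strictly between $s$ and $t$. Then $d_{ij}=(-1)^{n(s_i,t_j)}[J_{ij}]$. To compute $d$, make the replacements one at a time and sort the columns after each. Since the pairs do not cross, earlier replacements do not change the number of indices between $s_i$ and $t_i$. Hence $d=[J]\prod_i(-1)^{n(s_i,t_i)}$.

Finally, let $r(s)$ be the number of elements of $J_0$ smaller than $s$. For $s\notin J_0$ and $t\in J_0$ we have $(-1)^{n(s,t)}=\epsilon(s,t)(-1)^{r(s)+r(t)}$. The signs $(-1)^{r(s_i)}$ and $(-1)^{r(t_j)}$ cancel from the two sides.
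\end{proof}

For a matrix $W$ with rows and columns indexed by integers, let $W_{\sigma/\rho}$ be its minor with rows $P(\sigma)$ and columns $P(\rho)$.

\begin{proposition}\label{prop:minors}
Let $\lambda/\mu$ be any shape. Let $W$ be any square matrix over a commutative ring, indexed by an interval containing $K\cup L\cup M$. Then
\[
(-1)^{\hp_{\lambda/\mu}}\,W_{\lambda/\mu}\cdot W_\varepsilon^{\,k-1}=\det\left[(-1)^{\hp_{\tij}}\,W_{\tij}\right]_{1\le i,j\le k}.
\]
\end{proposition}

\begin{proof}
After restricting and translating, we may take the interval to be $\{1,\ldots,N\}$. Use the ordered set
\[
1<2<\cdots<N<N^*<\cdots<2^*<1^*.
\]
Let $\xi_p$ be column $p$ of $W$, and let $\xi_{p^*}$ be $(-1)^{N-p}$ times the $p$-th unit vector. For a shape $\sigma/\rho$ put
\[
J(\sigma/\rho):=P(\rho)\cup\{p^*:p\notin P(\sigma)\}.
\]
Repeated expansion along the last column gives $[J(\sigma/\rho)]=W_{\sigma/\rho}$.

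Label the edge of position $p$ by $p$ on the path of $\mu$, and by $p^*$ on the path of $\lambda$. Let $s_i$ and $t_i$ be the labels of the head and the tail of $\theta_i$. Put $J_0=J(\varepsilon)$ and $J=J(\lambda/\mu)$. By Lemma~\ref{lem:ends}, the $s_i$ form $J\setminus J_0$ and the $t_i$ form $J_0\setminus J$. Moreover, $J_{ij}=J(\tij)$.

We claim that the pairs $\{s_i,t_i\}$ do not cross. Cut the two boundary paths into pieces at their common points. Both ends of a ribbon lie in the same piece. All labels of a later piece lie between the unstarred and the starred labels of an earlier piece. So pairs from different pieces do not cross. A piece is either one common edge, which carries at most one ribbon, or the boundary of a disc. In the second case our order lists the edges cyclically around the disc, and the ribbons trace disjoint arcs inside it. This proves the claim.

It remains to compare signs. Let $\theta_i$ have head $p$ and let $\theta_j$ have tail $q$. The number $\hp_{\tij}$ is odd exactly when $q<p$ and exactly one of $p,q$ lies in $K$. There are four cases:
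\[
\begin{array}{c|c|c|c}
&(s_i,t_j)&\epsilon(s_i,t_j)&(-1)^{\hp_{\tij}}\\\hline
p\notin K,\ q\notin K&(p,q^*)&1&1\\
p\notin K,\ q\in K&(p,q)&\operatorname{sgn}(q-p)&\operatorname{sgn}(q-p)\\
p\in K,\ q\notin K&(p^*,q^*)&-\operatorname{sgn}(q-p)&\operatorname{sgn}(q-p)\\
p\in K,\ q\in K&(p^*,q)&-1&1
\end{array}
\]
The last two columns differ by a sign that depends only on $i$. Since $\hp_{\lambda/\mu}=\sum_i\hp_{\theta_i\#\theta_i}$, Lemma~\ref{lem:bazin} gives the result.
\end{proof}

\section{Proofs of the formulas}\label{sec:proof}

\subsection{Summary of the proofs}
In \S\,\ref{sub:matrix} we express all enumerators as minors of one matrix, which proves Theorem~\ref{thm:general}. In \S\,\ref{sub:flags} we compute this matrix under the $G$-specialization and show that all admissible pairs give the same $G_{\lambda/\mu}$. The matrix is then block triangular, which proves Theorem~\ref{thm:core}. For a spine it is triangular, and in \S\,\ref{sub:spine} we deduce \eqref{eq:free}.

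\subsection{Enumerators as minors}\label{sub:matrix}
For $a,b\in\ZZ\cup\{-\infty\}$ and $d\ge1$, put
\[
\mathsf r_b(q,d):=\sum_{b\ge t_1\ge\cdots\ge t_d}\ \prod_{r=1}^du_{t_r,\,t_r-q-r+1},\qquad
\mathsf l_a(p,d):=\sum_{a\ge t_1\ge\cdots\ge t_d}\ \prod_{r=1}^dv_{t_r,\,t_r+p-r}.
\]
Both are $1$ for $d=0$ and $0$ for $d<0$. Given flag functions, define the matrix $W$ by
\[
W_{q,p}:=\sum_{d,e\ge0}\mathsf r_{b(q)}(q,d)\,h_{q-p+d+e}\,\mathsf l_{a(p)}(p,e).
\]
For comparable signatures, the next lemma is the Jacobi--Trudi formula of \cite[\S\,9]{ay26}. We prove it directly.

\begin{lemma}\label{lem:JT}
For every shape, $\sG_{\lambda/\mu}=W_{\lambda/\mu}$.
\end{lemma}

\begin{proof}
We have $W=W^\bullet W'W^\circ$, where
\[
W^\bullet_{q,s}=\mathsf r_{b(q)}(q,s-q),\qquad W'_{s,r}=h_{s-r},\qquad W^\circ_{r,p}=\mathsf l_{a(p)}(p,p-r).
\]
By the Cauchy--Binet formula, $W_{\lambda/\mu}=\sum_{\tau,\nu}W^\bullet_{\lambda/\tau}W'_{\tau/\nu}W^\circ_{\nu/\mu}$, with finitely many terms in each degree. The middle minor is $s_{\tau/\nu}(\bx)$ if $\nu\subseteq\tau$, and $0$ otherwise. It remains to show that the outer minors enumerate the right and left tableaux.

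We compare the coefficients of a fixed monomial. So we may restrict the entries to be at least $-N$, and replace flags $-\infty$ by $-N$, for a large $N$. In the Cartesian plane, take downward steps of weight $1$ and steps $(c,t)\to(c+1,t)$ of weight $u_{t,t-c}$. The entries of the minor $W^\bullet_{\lambda/\tau}$ count paths from the sources $(\lambda_i-i+1,b_i)$ to the sinks $(\tau_j-j+1,-N)$.

Each source lies strictly left of and weakly below the preceding one. Hence a vertex-disjoint system joins source $i$ to sink $i$ for all $i$, which forces $\lambda\subseteq\tau$. Write the heights of the horizontal steps of path $i$ in row $i$ of $\tau/\lambda$. Paths $i$ and $i+1$ are disjoint exactly when, at each common abscissa, path $i+1$ arrives lower than path $i$ leaves. This says that the columns strictly decrease. By the Lindstr\"om--Gessel--Viennot lemma \cite{gv}, $W^\bullet_{\lambda/\tau}$ enumerates the right tableaux.

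For the left tableaux we use the mirror image. The horizontal steps are $(c+1,t)\to(c,t)$, of weight $v_{t,t+c}$. The sources are $(\mu_i-i+1,a_i)$ and the sinks are $(\nu_j-j+1,-N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Combine Lemma~\ref{lem:JT} with Proposition~\ref{prop:minors}.
\end{proof}

\subsection{Changing the flags}\label{sub:flags}
To a lattice point $(i,j)$ we attach the function
\[
\phi(i,j):=z^{i-j}\,\frac{\prod_{r\le i}(1-\beta_r/z)}{\prod_{s\le j}(1-\alpha_s/z)}.
\]
It satisfies $\phi(i,j)=(z-\beta_i)\phi(i-1,j)$ and $\phi(i,j-1)=(z-\alpha_j)\phi(i,j)$. Along the path of a partition $\gamma\subseteq\lambda$ we therefore have
\begin{equation}\label{eq:step}
\phi(\gamma[p-1])=(z-y_p^\gamma)\,\phi(\gamma[p]),\qquad p\in I.
\end{equation}
The next lemma rephrases a computation from \cite[\S\,10.1]{ay26}.

\begin{lemma}\label{lem:spec}
Let $a=a(p)$ and $b=b(q)$ be finite. Under the $G$-specialization,
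\[
W_{q,p}=\bigl\langle\phi(b-q,b)/\phi(a,a+p-1)\bigr\rangle.
\]
\end{lemma}

\begin{proof}
Put $f_{b,q}=\sum_d\mathsf r_b(q,d)z^{-q-d}$ and $g_{a,p}=\sum_d\mathsf l_a(p,d)z^{p-1-d}$. Then $W_{q,p}=\langle f_{b,q}\,g_{a,p}\rangle$. Separating the terms in which $t_1$ equals the flag gives
\[
f_{b,q}=f_{b-1,q}+(\alpha_b-\beta_{b-q})f_{b,q+1},\qquad
g_{a,p}=g_{a-1,p}+(\beta_a-\alpha_{a+p-1})g_{a,p-1}.
\]
The functions $\phi(b-q,b)$ and $1/\phi(a,a+p-1)$ satisfy the same recurrences, because $z-\beta=(z-\alpha)+(\alpha-\beta)$. They have the same leading terms $z^{-q}$ and $z^{p-1}$. In both cases the series reduce to these terms when $b\le\min(0,q)$, respectively $a\le\min(0,1-p)$. The coefficients therefore agree, by induction on $d$ and then on the flag.
\end{proof}

Let $(\gamma,\delta)$ be admissible. Both paths contain the point $(n,0)$. So for the flags \eqref{eq:flags} and $p,q\in I$, Lemma~\ref{lem:spec} and \eqref{eq:step} give
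\begin{equation}\label{eq:W}
W_{q,p}=\left\langle\frac{\phi(\gamma[q])}{\phi(\delta[p-1])}\right\rangle
=\left\langle\frac{\prod_{c\in I,\,c<p}(z-y_c^\delta)}{\prod_{c\in I,\,c\le q}(z-y_c^\gamma)}\right\rangle.
\end{equation}
For $(\gamma,\delta)=(\lambda,\mu)$, formula \eqref{eq:G} becomes the Jacobi--Trudi formula of \cite{hwang1,hwang2}:
\begin{equation}\label{eq:JT}
G_{\lambda/\mu}=C\cdot\det\bigl[\langle\phi(i-1,\lambda_i)/\phi(j,\mu_j)\rangle\bigr]_{1\le i,j\le n}.
\end{equation}

\begin{lemma}\label{lem:move}
The equality $G_{\lambda/\mu}=C\cdot W_{\lambda/\mu}$ holds for the flags of every admissible pair.
\end{lemma}

\begin{proof}
Consider a maximal vertical segment of the path of $\lambda$, with upper end $O$ and positions $q,q-1,\ldots,q-\ell$. By admissibility, $\gamma[q]=O$. By \eqref{eq:step}, $\phi(\gamma[q-s])$ is $\phi(O)$ times a monic polynomial of degree $s$, for $0\le s\le\ell$. Two such families of monic polynomials differ by a unitriangular matrix with entries independent of $z$. Hence replacing $\gamma$ by $\lambda$ amounts to unitriangular row operations on the minor $W_{\lambda/\mu}$.

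Now consider a maximal vertical segment of the path of $\mu$, with lower end $O'$ and positions $p,\ldots,p+\ell$. Then $\delta[p-1]=O'$, and $1/\phi(\delta[p+s-1])$ is $1/\phi(O')$ times a monic polynomial of degree $s$. So replacing $\delta$ by $\mu$ amounts to unitriangular column operations. The lemma now follows from \eqref{eq:JT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:move} and Theorem~\ref{thm:general}, it suffices to compute $W_\varepsilon$. The paths of $\gamma$ and $\delta$ meet at both ends of each interval $B$. So $\by^\gamma$ and $\by^\delta$ list the same parameters on $B$.

If $q$ lies in an earlier interval than $p$, the fraction in \eqref{eq:W} is a polynomial, and $W_{q,p}=0$. If $p,q\in B$, the factors from earlier intervals cancel. Thus $W$ is block triangular on $I$, and $W_\varepsilon=\prod_B\Delta_B$.

Let $K\cap B$ be an initial segment. The numerators in $\Delta_B$ are then monic of degrees $0,1,2,\ldots$, so column operations replace $\by^\delta$ by $\by^\gamma$. The resulting matrix is triangular, with diagonal entries $H(y_p^\gamma)$. For a final segment, write the fraction as
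\[
\frac{\prod_{c\in B,\,c>q}(z-y_c^\gamma)}{\prod_{c\in B,\,c\ge p}(z-y_c^\delta)}
\]
and use row operations to replace $\by^\gamma$ by $\by^\delta$.
\end{proof}

\subsection{Shapes with a spine}\label{sub:spine}
For an ordering $\by$, let $Y$ be the $I\times I$ matrix with $Y_{p,p}=y_p$, $Y_{p+1,p}=1$, and all other entries zero. The $(q,p)$ entry of $(z-Y)^{-1}$ is $\prod_{c=p}^q(z-y_c)^{-1}$ for $q\ge p$, and $0$ otherwise. Therefore the last expression in \eqref{eq:W}, with both orderings equal to $\by$, is the $(q,p)$ entry of
\[
H(Y)=\prod_{t=1}^m(1-x_tY)^{-1}.
\]

\begin{lemma}\label{lem:tab}
If $P(\sigma),P(\rho)\subseteq I$, then
$H(Y)_{\sigma/\rho}=\sS^{\by}_{\sigma/\rho}\cdot\prod_{q\in P(\sigma)}H(y_q)$.
\end{lemma}

\begin{proof}
Consider the graph with vertices $(c,t)$, for $c\in I$ and $1\le t\le m$, of weight $(1-y_cx_t)^{-1}$. It has edges $(c,t)\to(c+1,t)$ of weight $x_t$ and edges $(c,t)\to(c,t+1)$ of weight $1$. Paths inside level $t$ are counted by $(1-x_tY)^{-1}$. So $H(Y)_{q,p}$ counts the paths from $(p,1)$ to $(q,m)$.

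Suppose that such a path passes from $c$ to $c+1$ at level $t_c$. With $t_{p-1}=1$ and $t_q=m$, its weight is
\[
\prod_{c=p}^{q-1}x_{t_c}\cdot\prod_{c=p}^{q}\ \prod_{t=t_{c-1}}^{t_c}(1-y_cx_t)^{-1}=H(y_q)\prod_{c=p}^{q-1}w_c(t_c).
\]
Vertex-disjoint systems correspond to semistandard tableaux of shape $\sigma/\rho$ in the usual way, and none exist if there is a negative cell. The Lindstr\"om--Gessel--Viennot lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:free}]
First let $\gamma$ be a spine and $\by=\by^\gamma$. Then $C=\prod_{q\in P(\gamma)}H(y_q)^{-1}$. Adding a cell of content $c$ to a partition replaces the position $c$ by $c+1$. So Lemmas~\ref{lem:move} and~\ref{lem:tab} give
\begin{equation}\label{eq:GS}
G_{\lambda/\mu}=\prod_{\square\in\lambda/\gamma}\eta_{c(\square)}\cdot\sS^{\by}_{\lambda/\mu}.
\end{equation}

The remaining steps hold for every skew diagram and every ordering $\by$. Divide row $q$ of $H(Y)$ by $H(y_q)$ and apply Proposition~\ref{prop:minors}. Since $\sS^{\by}_\varepsilon=1$ and negative ribbons give $0$, we obtain
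\begin{equation}\label{eq:SHG}
\sS^{\by}_{\lambda/\mu}=\det\left[\sS^{\by}_{\tij}\right].
\end{equation}
(This identity is also a case of the Hamel--Goulden formula for the ninth variation \cite{bc,fking,ky}.) The first equality in \eqref{eq:free} follows.

Let $\theta=\tij$ be positive, with head $p$ and tail $q$. Translate its cells to a skew diagram $\sigma/\rho$, but keep the old numbering of contents and positions. A cell of $\theta$ with content in $K^\lrcorner$ has no neighbor in $\theta$ below it or to its right. Removing all these cells from $\sigma$ therefore leaves a partition $\sigma^\circ\supseteq\rho$.

We claim that $\sigma^\circ$ is a spine of $\sigma/\rho$. Its path is obtained from that of $\sigma$ by replacing the lower right corner of each removed cell by the upper left corner. No upper end of a vertical segment is lost in this way. Apart from the initial point, the lower ends of the maximal vertical segments of $\rho$ are the upper left corners of those cells of $\theta$ that have both a left and an upper neighbor in $\theta$. These cells were removed, which proves the claim.

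Definition~\ref{def:induced} says exactly that the parameters read along $\sigma^\circ$ are $y_p,\ldots,y_q$. So \eqref{eq:GS}, applied to $\sigma/\rho$, gives
\[
G^{\by}_\theta=\frac{\psi(q)}{\psi(p)}\,\sS^{\by}_\theta,\qquad
\psi(q):=\prod_{c\in I\cap K^\lrcorner,\ c<q}\eta_c.
\]
This also holds for null and negative $\theta$. Taking the factors $\psi$ out of the rows and columns yields
\begin{equation}\label{eq:GHG}
\det\left[G^{\by}_{\tij}\right]=\prod_{\square\in\lambda/\mu,\ c(\square)\in K^\lrcorner}\eta_{c(\square)}\cdot\det\left[\sS^{\by}_{\tij}\right],
\end{equation}
which proves the second equality in \eqref{eq:free}.
\end{proof}

\begin{remark}\label{rem:ring}
The entries of $H(Y)$ are symmetric in $\bx$, and their denominators are products of the $1-y_cx_t$. So they lie in $\cR_m$. The same holds for \eqref{eq:W}, which is an entry of $g(Y)H(Y)$ for $\by=\by^\gamma$ and $g$ the numerator. Hence \eqref{eq:free} is factor-free in the sense of Definition~\ref{def:free}. So is the formula of Theorem~\ref{thm:core} when all $\Delta_B$ are elementary.
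\end{remark}

\section{Proofs of sharpness}\label{sec:sharp}

\subsection{The converse in Theorem~\ref{thm:free}}
Let $\mathcal E$ be the set of the $n+\lambda_1$ parameters. For $A\subseteq\mathcal E$, let $\operatorname{pos}_{\by}(A)\subseteq I$ be its set of positions in an ordering $\by$. For sets of integers of equal size, write $U\le V$ if the $t$-th smallest element of $U$ is at most that of $V$, for all $t$. Equivalently, every initial segment of $\ZZ$ contains at least as many elements of $U$ as of $V$.

For two orderings put
\[
\Phi(\by,\by'):=\det\left[\left\langle\frac{\prod_{c<p}(z-y'_c)}{\prod_{c\le q}(z-y_c)}\right\rangle\right]_{q\in L,\ p\in M},
\]
where $c$ ranges over $I$.

\begin{lemma}\label{lem:support}
We have $\Phi(\by,\by')=\sum_A\omega_A\prod_{s\in A}H(s)$, summed over the $n$-element subsets $A\subseteq\mathcal E$, with coefficients $\omega_A\in\CC(\bal,\bbe)$. Moreover, $\omega_A\ne0$ if and only if $\operatorname{pos}_{\by}(A)\le L$ and $\operatorname{pos}_{\by'}(A)\ge M$.
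\end{lemma}

\begin{proof}
Write each fraction over the common denominator $\Omega(z)=\prod_{s\in\mathcal E}(z-s)$. Partial fractions and the Cauchy--Binet formula give the expansion, with
\[
\omega_A=\prod_{s\in A}\frac1{\Omega'(s)}\cdot
\det\Bigl[\prod_{c>q}(s-y_c)\Bigr]_{q\in L,\,s\in A}\cdot
\det\Bigl[\prod_{c<p}(s-y'_c)\Bigr]_{s\in A,\,p\in M}.
\]
Consider the last determinant. Its entry for $s=y'_r$ vanishes if $r<p$. Otherwise the entry has leading monomial $s^{\,p-\min I}$, in the lexicographic order in which later variables of $\by'$ are larger. So the nonzero terms of the determinant have distinct leading monomials. The determinant is therefore nonzero exactly when it has a nonzero term, that is, when $\operatorname{pos}_{\by'}(A)\ge M$. The other determinant is treated in the same way, with the order reversed.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:free}]
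Suppose that such $\by$ and $K$ exist. By \eqref{eq:SHG}, \eqref{eq:GHG} and Lemmas~\ref{lem:move} and~\ref{lem:tab}, $\Phi(\by^\lambda,\by^\mu)$ is an elementary factor times $\Phi(\by,\by)$.

The functions $1/H(s)=\sum_r(-s)^re_r(\bx)$, $s\in\mathcal E$, are affine functions of $e_1,\ldots,e_m$. Since $m\ge|\mathcal E|$, their linear parts are independent, by the Vandermonde determinant. So the $H(s)$ are algebraically independent over $\CC(\bal,\bbe)$, and we may compare the expansions of Lemma~\ref{lem:support}.

Describe a set $A$ by the rows $i_1>\cdots>i_r$ whose parameters it omits and the columns $j_1<\cdots<j_r$ whose parameters it contains. The sets $L$ and $M$ are the positions of the row parameters in $\by^\lambda$ and $\by^\mu$. The parameter $\alpha_j$ precedes $\beta_i$ in $\by^\lambda$ exactly when $j\le\lambda_i$, and likewise for $\mu$. Common elements may be cancelled in the relation $U\le V$. Hence $A$ occurs in $\Phi(\by^\lambda,\by^\mu)$ exactly when
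\begin{equation}\label{eq:rook}
(i_t,j_t)\in\lambda/\mu\quad\text{for all }t.
\end{equation}
There are no empty rows or columns, so every parameter belongs to some such $A$ and is missing from another. Both expansions have all exponents in $\{0,1\}$, so the elementary factor must be $1$. Thus \eqref{eq:rook} is equivalent to
\begin{equation}\label{eq:lpm}
M\le\operatorname{pos}_{\by}(A)\le L.
\end{equation}
This identifies the rook matroid of $\lambda/\mu$ with its lattice path matroid. Alexandersson and Jal \cite[\S\,3.2]{aj} proved that this is impossible when $\lambda/\mu$ contains $332/1$. We include a short argument.

Fix an occurrence of $332/1$ and its six parameters. Consider the sets $A$ that contain all the other row parameters and none of the other column parameters. They correspond to the twenty triples among the six parameters. Condition \eqref{eq:rook} excludes exactly two triples, namely those with $r=1$ and $(i_1,j_1)$ a missing corner. Both contain the parameter of the middle row.

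Order the six parameters by $\by$. Condition \eqref{eq:lpm} is then a system of upper bounds on the size of the intersection of the triple with initial or final segments $\mathcal Z$. A bound that excludes some triple excludes all triples whose intersection with $\mathcal Z$ is as large as possible. There are at least four of these unless $|\mathcal Z|=3$. If $|\mathcal Z|=3$, the bound excludes either $\mathcal Z$ alone or at least ten triples. So the two excluded triples must be the first three and the last three parameters. These are disjoint, a contradiction.
\end{proof}

\subsection{Arbitrary entries}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In both cases $\min L=\max M=\mu_1$. By Lemma~\ref{lem:ends}, there are $n-1=k$ ribbons, and every head is smaller than every tail. By \eqref{eq:JT},
\[
G_{\lambda/\mu}=H(1)^{-n}\det Z,\qquad Z_{ij}=\langle f_{ij}\rangle,\qquad f_{ij}=\frac{(z-1)^{i-j-1}}{z^{\lambda_i-\mu_j}}.
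\]
By Lemmas~\ref{lem:JT} and~\ref{lem:spec}, the contour factor for the flags \eqref{eq:induced} is $Z_{n1}=\langle(z-1)^{k-1}/z^k\rangle$. This is the stated sum.

\smallskip
\emph{Step 1: the entries of $Z$ are coordinates.}
The ring $\overline{\cR}_m$ is the coordinate ring of the variety $X$ of polynomials $E(z)=1/H(z)$ of degree at most $m$ with $E(0)=1$ and $E(1)\ne0$. Put
\[
Q=z^{\lambda_1}(z-1)^n,\qquad\mathcal A=\CC[z]/(Q),\qquad\Gamma=\{g\in\mathcal A:g(0)=1,\ g(1)\ne0\}.
\]
Since $m\ge\deg Q$, division by $Q$ with remainder identifies $X$ with the product of $\Gamma$ and an affine space. The variety $\Gamma$ is an algebraic group under multiplication. After composing with inversion, we may take the coordinate in $\Gamma$ to be $H\bmod Q$.

For $f\in Q^{-1}\CC[z]$, the value $\langle f\rangle$ is the sum of the residues of $fH$ at $0$ and $1$. This is a linear form in $H\bmod Q$, and it vanishes on all of $\mathcal A$ only if $f$ is a polynomial. The fractions $1/z$ and $1/(z-1)$ give the forms $H(0)$ and $H(1)$.

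In case (a), $f_{ij}$ has a pole of order $k+n(n-i)+j-1$ at $0$. These $n^2$ orders are distinct and at least $2$. In case (b), writing $\zeta=z-1$, we have
\[
[f_{ij}]=\begin{bmatrix}
\zeta^{-1}z^{-7}&\zeta^{-2}z^{-10}&\zeta^{-3}z^{-10}\\
z^{-7}&\zeta^{-1}z^{-10}&\zeta^{-2}z^{-10}\\
\zeta z^{-2}&z^{-5}&\zeta^{-1}z^{-5}
\end{bmatrix}.
\]
Here $f_{12}=f_{23}$. By the relation $\zeta^{r+1}+\zeta^r=z\zeta^r$, the span of the eight distinct entries has a basis with poles of orders $2,4,5,6,7,8,9,10$ at $0$.

So in both cases the distinct $f_{ij}$, together with $1/z$ and $1/(z-1)$, are linearly independent modulo polynomials. Complete the corresponding forms to a basis of $\mathcal A^*$. This gives an isomorphism
\[
X\cong\mathcal V\times\mathcal Y,
\]
in which the projection to $\mathcal V$ is $Z$. In case (a), $\mathcal V$ is the space of all $n\times n$ matrices. In case (b), it is the hyperplane $Z_{12}=Z_{23}$. The variety $\mathcal Y$ is the product of $\CC^\times$, with coordinate $H(1)$, and an affine space.

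\smallskip
\emph{Step 2: matrices of rank at most one.}
Let $\Sigma\subset\mathcal V$ be the cone of matrices of rank at most $1$. We claim that:
\begin{enumerate}
\item[(i)] if $\det|_{\mathcal V}$ vanishes to order at least $k$ at a point, then the point lies in $\Sigma$;
\item[(ii)] $\Sigma$ is irreducible, of codimension $k^2$ in $\mathcal V$;
\item[(iii)] $\Sigma$ spans $\mathcal V$.
\end{enumerate}
In case (a) these facts are standard: the order of vanishing of $\det$ at a matrix is its corank, and $\dim\Sigma=2n-1$.

Consider case (b). At a matrix of rank $2$, the gradient of $\det$ is a matrix of rank $1$. It is not proportional to the gradient of $Z_{12}-Z_{23}$, which has rank $2$. This proves (i). The cone $\Sigma$ is a proper hyperplane section of the five-dimensional cone of all matrices of rank at most $1$, so it has dimension $4=8-k^2$. It is the image of the irreducible quadric $s_1t_2=s_2t_3$ in $\CC^3\times\CC^3$ under $(s,t)\mapsto[s_it_j]$. This proves (ii). Finally, $\Sigma$ contains the all-ones matrix and the seven matrix units that lie in $\mathcal V$, which proves (iii).

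\smallskip
\emph{Step 3: comparing orders of vanishing.}
The $k^2$ functions $F_{ij}$ vanish at the point $\bx=0$ of $X$. Let $X'$ be an irreducible component of their common zero set through this point. By Krull's theorem, $X'$ has codimension at most $k^2$.

The function $\det[F_{ij}]$ vanishes to order at least $k$ at every point of $X'$. Since $D(0)\ne0$, the function $D$ is nonzero on a dense open subset of $X'$. On this subset $\det Z$ also vanishes to order at least $k$. By (i), $X'\subseteq\Sigma\times\mathcal Y$, and by (ii) equality holds. Thus all $F_{ij}$ vanish on $\Sigma\times\mathcal Y$.

Grade the domain $\overline{\cR}_m=\CC[\mathcal V]\otimes\CC[\mathcal Y]$ by the degree on $\mathcal V$. Since $\Sigma$ is a cone, each homogeneous component of $F_{ij}$ vanishes on $\Sigma\times\mathcal Y$. By (iii), the components of degrees $0$ and $1$ are zero. Hence $\det[F_{ij}]$ has no component of degree less than $2k$.

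The element $G_{\lambda/\mu}$ is nonzero and homogeneous of degree $k+1$. It follows that $D$ has no component of degree less than $k-1$. Units have degree $0$, and $\sG_\varepsilon=Z_{n1}$ is homogeneous of degree $1$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
The diagrams avoiding $332/1$ are closed under deletion. They are closed under repetition because $332/1$ has no two equal rows or columns. They have factor-free formulas by Theorem~\ref{thm:free} and Remark~\ref{rem:ring}.

Suppose that a class closed under these operations has a member containing $332/1$. Then it contains $332/1$ itself. Taking the three columns $3$, $2$ and $5$ times, we see that it contains $(10,10,5)/(3,0,0)$. A factor-free formula for this diagram and $K=\{3\}$ would specialize to an identity as in Theorem~\ref{thm:sharp} in which $D$ is a unit. This is impossible.
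\end{proof}

\section{Some special decompositions}\label{sec:special}

\subsection{Straight shapes}
For the spine $\gamma=\lambda$, even the elementary factor in \eqref{eq:GS} disappears.

\begin{corollary}\label{cor:straight}
Let $\lambda$ be a partition and let $\by=\by^\lambda$. For every outer decomposition of $\lambda$,
\[
G_\lambda(\bx;\bal,\bbe)=\sS^{\by}_\lambda=\det\left[\sS^{\by}_{\tij}\right]_{1\le i,j\le k}.
\]
\end{corollary}

\begin{example}\label{ex:222}
Let $\lambda=(2,2,2)$, $K=\{0\}$, $\alpha_j=0$ and $\beta_i=1$. The heads are $-2,-1$ and the tails are $1,2$. With the flags \eqref{eq:induced}, the contour factor is $\langle(z-1)/z^2\rangle=1-h_1$. For the same decomposition, Corollary~\ref{cor:straight} gives a $2\times2$ determinant with $\by=(0,0,1,1,1)$ and no prefactor.
\end{example}

\subsection{Giambelli-type formulas}
For a straight shape, $K=\{1-n,\ldots,0\}$ gives the decomposition into hooks. No cell has content in $K^\lrcorner$, so \eqref{eq:free} takes the following form.

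\begin{corollary}
Let $\lambda=(r_1,\ldots,r_k\mid\ell_1,\ldots,\ell_k)$ in Frobenius notation, and let $\by=\by^\lambda$. Then
\[
G_\lambda(\bx;\bal,\bbe)=\det\left[G_{(r_j\mid\ell_i)}\bigl(\bx;\,(y_{-\ell_i},y_1,\ldots,y_{r_j}),\,(y_{r_j+1},y_0,y_{-1},\ldots,y_{1-\ell_i})\bigr)\right]_{1\le i,j\le k}.
\]
\end{corollary}

For skew diagrams, decompositions into hooks and strips correspond to initial segments $K$ of $I$. Then every $K\cap B$ in Theorem~\ref{thm:core} is an initial segment. So the determinantal prefactor in the skew Giambelli formula of \cite[\S\,9.2]{ay26} can be replaced by a product.

\begin{corollary}
Let $\lambda/\mu$ be any skew diagram and let $K$ be an initial segment of $I$. With the flags of any admissible pair $(\gamma,\delta)$,
\[
G_{\lambda/\mu}(\bx;\bal,\bbe)=C\cdot\prod_{p\in K}H(y_p^\gamma)^{1-k}\cdot\det\left[(-1)^{\hp_{\tij}}\,\sG_{\tij}\right]_{1\le i,j\le k}.
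\]
\end{corollary}

\end{document}
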